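\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZG}{\mathbf{ZG}}
\newcommand{\ZE}{\mathbf{ZE}}
\newcommand{\LZG}{\mathbf{LZG}}
\newcommand{\LZE}{\mathbf{LZE}}
\newcommand{\MNil}{\mathbf{MNil}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LV}{\mathbf{LV}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SE}{S_{\mathrm{E}}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Locality by Contraction: The Varieties \textbf{ZG} and \textbf{ZE}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite monoid is in $\ZG$ if its group elements are central, and in $\ZG_p$
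if moreover its subgroups have exponent dividing~$p$. Amarilli and Paperman
proved that these varieties are local: $\LZG_p=\ZG_p*\D$ for all $p>0$. We give
a short proof of their theorem, whose only outside ingredient is Straubing's
delay theorem. The idea is to contract each strongly connected component of
frequent arrows of a path to a single object, which turns the frequent arrows
into group elements. This step only needs idempotents to be central. It
therefore also shows that the variety $\ZE$ of monoids with central idempotents
is local, which answers a question of Amarilli and Paperman.
\end{abstract}

\section{Introduction}

This paper is about the variety $\ZG$ of finite monoids in which every element
of a subgroup commutes with the whole monoid, that is, the monoids satisfying
$x^{\omega+1}y=yx^{\omega+1}$. Adding the equation $x^{\omega+p}=x^\omega$
defines the subvariety $\ZG_p$.

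Auinger~\cite{Aui00} singled out $\ZG$ inside the variety $\ZE$ of monoids with
central idempotents, for which we refer to Almeida's book~\cite{Alm94}. The
aperiodic part of both varieties is $\ZG_1$, which is the variety $\MNil$
studied by Straubing~\cite{Str82}. More recently, $\ZG$ and its semidirect
product $\ZG*\D$ with the definite semigroups were used to maintain membership
in a regular language in constant time under letter substitutions~\cite{AJP21}.

\paragraph{Locality.}
For a variety of monoids $\V$, the product $\V*\D$ is contained in the class
$\LV$ of semigroups whose local monoids are in~$\V$. When the two classes
coincide, $\V$ is called \emph{local}, and membership in $\V*\D$ reduces to
membership in~$\V$. Examples are the semilattices~\cite{BS73,McN74}, the
nontrivial varieties of groups~\cite{Str85,TW85}, the variety
$\mathbf{DA}$~\cite{Alm96}, and the varieties
$\mathbf{DH}\cap\mathbf{ECom}$~\cite{CE19}. By contrast, the variety $\Com$ of
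commutative monoids, which is contained in $\ZG$, is not local~\cite{TW85}.

Weiss~\cite{Wei86} proved that $\MNil$ is local. Amarilli and
Paperman~\cite{AP23} proved that every $\ZG_p$ is local, and theirs is the only
proof of the general statement that we know of. It rests on a description of
the $\ZG_p$-congruences, a loop insertion lemma, and a prefix substitution
lemma obtained by long computations with $\omega$-powers. These are combined in
two nested inductions with five cases in all, the inner induction following an
ear decomposition of a graph.

\paragraph{Contributions.}
We give a short proof of the full theorem.

\begin{thm}[{\cite[Theorem~1.1]{AP23}}]\label{thm:main}
The equality $\LZG_p=\ZG_p*\D$ holds for all integers $p>0$.
\end{thm}

Each semigroup of $\LZG$ lies in some $\LZG_p$, so this gives:

\begin{cor}[\cite{AP23}]
The variety $\ZG$ is local.
\end{cor}

We start as Amarilli and Paperman do. The delay theorem reduces the problem to
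comparing two paths in a category, and the arrows are split into rare and
frequent ones with a gap between their numbers of occurrences. Pumping then
allows any path of frequent arrows to be inserted, together with a return path.
These ideas are theirs: our Lemmas~\ref{lem:gap} and~\ref{lem:insert} are
streamlined forms of statements in \cite[Sections~6 and~7.1]{AP23}, and we
prove them from scratch.

The difference is that we never rewrite one path into the other. We compute the
value of each by a formula, the \emph{contraction lemma}
(Lemma~\ref{lem:contract}), in which every frequent arrow appears as a group
element. Group elements are central, so it only remains to count them
modulo~$p$. This replaces the description of the congruences, the prefix
substitution lemma, the ear decomposition and both nested inductions. The
contraction adapts the classical reduction of a connected groupoid to the group
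at a base point, which also underlies the locality of varieties of groups
(see~\cite{Str85,TW85,Til87}).

The contraction lemma holds as soon as idempotents are central in the local
monoids, and it yields a second result at little cost. For a variety of groups
$\HH$, let $\ZE_\HH$ be the variety of monoids of $\ZE$ whose subgroups are
in~$\HH$.

\begin{thm}\label{thm:ze}
The equality $\LZE_\HH=\ZE_\HH*\D$ holds for every variety of groups $\HH$. In
particular, $\ZE$ is local.
\end{thm}

The locality of $\ZE$ was left open in \cite[Section~9]{AP23}.

\paragraph{Paper structure.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:delay} reduces
Theorem~\ref{thm:main} to a claim on paths. Section~\ref{sec:cong} defines the
congruence that we use. Section~\ref{sec:lemmas} proves two lemmas on paths,
from which Section~\ref{sec:main} derives Theorem~\ref{thm:main}.
Section~\ref{sec:ze} treats $\ZE$, and Section~\ref{sec:concl} concludes.

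\section{Preliminaries}\label{sec:prelim}

\paragraph{Semigroups and varieties.}
Semigroups and monoids other than free monoids are finite, and \emph{variety}
means pseudovariety; see~\cite{Alm94} for background. Given a semigroup $S$, we
write $\omega$ for a positive integer such that $x^\omega$ is idempotent for all
$x\in S$. A \emph{subgroup} of $S$ is a subsemigroup that is a group. Its
members are called \emph{group elements}, and the group elements of $S$ are
exactly the elements $x^{\omega+1}$. The \emph{local monoid} at an idempotent
$e$ is $eSe$.

The variety $\D$ consists of the semigroups satisfying $yx^\omega=x^\omega$,
and $\V*\D$ is generated by the semidirect products of a monoid of $\V$ with a
semigroup of~$\D$. We only access $\V*\D$ through Theorem~\ref{thm:delay}.

\paragraph{Words and congruences.}
Let $B$ be a finite alphabet and $w\in B^*$. The length of $w$ is $|w|$, and
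the letter $a$ occurs $|w|_a$ times in it. For $R\subseteq B$, the word $w|_R$
results from $w$ by erasing the letters outside~$R$. A congruence $\sim$ on
$B^*$ is a \emph{$\V$-congruence} if $B^*/{\sim}$ is in $\V$. The kernel of a
morphism from $B^*$ to a monoid of $\V$ is a $\V$-congruence, and so is a
finite intersection of $\V$-congruences.

\paragraph{The varieties $\ZE$ and $\ZG_p$.}
An element of a monoid is \emph{central} if it commutes with every element. A
monoid is in $\ZE$ if its idempotents are central. It is in $\ZG_p$ if its
group elements are central and its subgroups have exponent dividing~$p$. These
subgroups are then abelian. As idempotents are group elements, we have
$\ZG_p\subseteq\ZE$.

\section{The Delay Theorem}\label{sec:delay}

Let $S$ be a semigroup. Its \emph{category of idempotents} $\SE$ has the
idempotents of $S$ as \emph{objects}. It has an \emph{arrow} $(o,x,o')$ from
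$o$ to $o'$, with \emph{label} $x$, for each $x\in oSo'$. From now on, the
alphabet $B$ is the set of these arrows.

A \emph{path} is a word over $B$ in which each arrow starts where the previous
one ends. We also allow an empty path at each object. Paths with the same start
and the same end are \emph{coterminal}, and a path from $o$ to $o$ is a
\emph{loop at~$o$}. The \emph{value} $[w]\in S$ of a path $w$ is the product of
its labels, and the empty path at $o$ has value~$o$. Thus a path from $o$ to
$o'$ has its value in $oSo'$, and $[ww']=[w][w']$ for consecutive paths $w$
and~$w'$.

A congruence on $B^*$ is \emph{compatible} with $\SE$ if any two nonempty
coterminal paths that are congruent have the same value. We use the delay
theorem in the same form as \cite[Section~5]{AP23}.

\begin{thm}[{Delay theorem \cite[Theorem~5.2]{Str85}, \cite{Til87}}]
\label{thm:delay}
Let $\V$ be a nontrivial variety of monoids. Then $S\in\V*\D$ if and only if
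some $\V$-congruence on $B^*$ is compatible with $\SE$.
\end{thm}

The varieties $\ZG_p$ and $\ZE_\HH$ contain the two-element semilattice, so the
theorem applies to them. One inclusion in Theorems~\ref{thm:main}
and~\ref{thm:ze} is a well-known general fact.

\begin{clm}\label{clm:easy}
Every nontrivial variety of monoids $\V$ satisfies $\V*\D\subseteq\LV$.
\end{clm}

\begin{proof}
Let $S\in\V*\D$, let $\sim$ be a compatible $\V$-congruence, and let $o$ be an
idempotent. The classes of the nonempty loops at $o$ form a subsemigroup $U$ of
$B^*/{\sim}$. By compatibility, sending the class of such a loop to its value
defines a morphism from $U$ onto $oSo$. If $1\notin U$, extend it by
$1\mapsto o$. Then $oSo$ is a quotient of the submonoid $U\cup\{1\}$, so it is
in~$\V$.
\end{proof}

Theorem~\ref{thm:main} therefore comes down to the following claim, which we
prove in the next three sections.

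\begin{clm}\label{clm:hard}
If $S\in\LZG_p$, then some $\ZG_p$-congruence on $B^*$ is compatible
with~$\SE$.
\end{clm}

\section{Choosing the Congruence}\label{sec:cong}

Set $N=|S|$ and $n=(N+1)^{|B|}$. We use a variant of the $n,p$-congruence
of~\cite{AP23}.

\begin{defi}\label{def:cong}
For $u,v\in B^*$, write $u\sim_p v$ if the following hold:
\begin{itemize}
\item for each $R\subseteq B$, the words $u|_R$ and $v|_R$ are equal or both
have length at least $n$;
\item for each $a\in B$, we have $|u|_a\equiv|v|_a\pmod p$.
\end{itemize}
\end{defi}

\begin{clm}\label{clm:cong}
The relation $\sim_p$ is a $\ZG_p$-congruence.
\end{clm}

\begin{proof}
The condition on $R$ defines the kernel of a morphism to the monoid obtained
from $R^*$ by merging all words of length at least $n$ into a zero. This monoid
has no group elements besides $1$ and $0$, so it is in $\ZG_p$. The condition
on $a$ defines the kernel of a morphism to $\mathbb{Z}/p\mathbb{Z}$, which is
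also in $\ZG_p$.
\end{proof}

We now split the alphabet in two. The congruence will remember the exact
sequence of letters from one part, while the letters from the other part will
occur often enough to be pumped.

\begin{defi}
Let $F\subseteq B$. A word is \emph{$F$-rich} if, for each $a\in F$, it has a
factor that belongs to $F^*$ and contains more than $N$ occurrences of~$a$.
\end{defi}

\begin{lem}\label{lem:gap}
If $u\sim_p v$, then we can write $B=R\sqcup F$ so that $u|_R$ and $v|_R$ are
the same word, of length less than $n$, and $u$ and $v$ are both $F$-rich.
\end{lem}

\begin{proof}
Among the sets $R\subseteq B$ such that $u|_R$ has length less than
$(N+1)^{|R|}$, choose a maximal one. This is possible because the empty set
qualifies. Let $k$ be the length of $u|_R$, and let $F=B\setminus R$. As $k<n$,
we have $u|_R=v|_R$.

Let $a\in F$ and $w\in\{u,v\}$. By maximality, $u|_{R\cup\{a\}}$ has length at
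least $(N+1)^{|R|+1}$. This bound is at most $n$, so it also holds for
$v|_{R\cup\{a\}}$. Hence
\[
  k+|w|_a\;\ge\;(N+1)^{|R|+1}\;\ge\;(N+1)(k+1),
\]
which gives $|w|_a>N(k+1)$. The $k$ occurrences of letters of $R$ cut $w$ into
$k+1$ factors in $F^*$, and one of them contains more than $N$ occurrences
of~$a$.
\end{proof}

\section{The Path Insertion and Contraction Lemmas}\label{sec:lemmas}

In this section we only assume that $S\in\LZE$. We fix a set $F\subseteq B$,
whose members we call the \emph{frequent} arrows. An \emph{$F$-path} or
\emph{$F$-loop} is one that uses only frequent arrows; it may be empty.

A path with $m$ arrows has $m+1$ positions: before, between and after its
arrows. A position located at the object $o$ is a \emph{visit} of $o$, and a
loop at $o$ can be inserted there.

\begin{clm}\label{clm:slide}
Let $\ell$ be a loop at $o$ with idempotent value. When $\ell$ is inserted in a
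path at a visit of $o$, the resulting value does not depend on the choice of
the visit.
\end{clm}

\begin{proof}
The factor between two visits of $o$ has its value in $oSo$, where $[\ell]$ is
central.
\end{proof}

\subsection{Path insertion lemma}

A \emph{pumping step} replaces a path $w_1w_2$ by a path $w_1\ell^\omega w_2$
\emph{of the same value}, where $\ell$ is an $F$-loop. An \emph{expansion} of a
path $w$ is a path obtained from $w$ by zero or more pumping steps. It is
coterminal with $w$, it has the same value, and it is $F$-rich if $w$ is.

\begin{lem}[Path insertion lemma]\label{lem:insert}
Let $w_1w_2$ be an $F$-rich path, and let $h$ be an $F$-path that starts where
$w_1$ ends. Then there is an $F$-path $g$ such that $hg$ is a loop and
$w_1hgw_2$ is an expansion of $w_1w_2$.
\end{lem}

\begin{proof}
We use induction on $|h|$. If $h$ is empty, take $g$ empty. Otherwise, write
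$h=h'a$, where the arrow $a$ starts at $o$. The induction hypothesis gives an
expansion $w'=w_1h'g'w_2$.

As $w'$ is $F$-rich, it has more than $N$ occurrences of $a$ inside one factor
in $F^*$. Among the prefixes of $w'$ that stop just before these occurrences,
two have the same value. They are of the form $q$ and $qaz$, where $az$ is an
$F$-loop at~$o$. From $[q]=[q][az]$ we get $[q]=[q][az]^\omega$, so inserting
$(az)^\omega$ after $q$ preserves the value of~$w'$. By Claim~\ref{clm:slide},
so does inserting it after $w_1h'$. This is a pumping step, and it produces
$w_1hgw_2$ with $g=z(az)^{\omega-1}g'$.
\end{proof}

\subsection{Contraction lemma}\label{sec:contract}

A \emph{component} is a strongly connected component of the graph whose
vertices are all the objects and whose edges are the frequent arrows.
Intuitively, we will force a path to make a detour, at each of its positions,
through a base object of the current component. A frequent arrow and the two
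half-detours around it then form a loop at the base object, and we arrange for
its value to lie in a group.

\paragraph{The groups.}
In each component $K$, choose an object $b_K$. The values of the $F$-loops at
$b_K$ form a submonoid $M_K$ of the local monoid $b_KSb_K$. Let $e_K$ be the
product of all idempotents of $M_K$. Since these are central, $e_K$ is a central
idempotent, and $(e_Kx)^\omega=e_Kx^\omega=e_K$ for all $x\in M_K$. Hence
\[
  G_K=e_KM_K
\]
is a subgroup of $b_KSb_K$ with identity $e_K$. Fix an $F$-loop $\eta_K$ at
$b_K$ of value $e_K$.

\paragraph{The detours.}
For each object $o\in K$, choose an $F$-path $\lambda$ from $b_K$ to $o$ and an
$F$-path $\rho$ from $o$ to $b_K$, and set
\[
  \lambda_o=\eta_K\lambda,\qquad
  \rho_o=(\rho\,\eta_K\lambda_o)^{\omega-1}\rho\,\eta_K .
\]
Thus $\lambda_o$ goes from $b_K$ to $o$ and begins with $\eta_K$, while
$\rho_o$ goes from $o$ to $b_K$ and ends with $\eta_K$. The \emph{detour}
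$\theta_o=\rho_o\lambda_o$ is an $F$-loop at $o$. It is an $\omega$-th power,
so its value is idempotent.

\paragraph{The contraction.}
For an arrow $a\in B$ from $o\in K$ to $o'\in K'$, define
\[
  \wh a=[\lambda_o\,a\,\rho_{o'}]\;\in\;e_KSe_{K'} .
\]
For a nonempty path $w=c_1\cdots c_m$ with $c_i\in B$, let
$\wh w=\wh{c_1}\cdots\wh{c_m}$. For an empty path $w$ at an object of $K$, let
$\wh w=e_K$. Then $\wh{w_1w_2}=\wh{w_1}\,\wh{w_2}$ for all consecutive paths
$w_1$ and $w_2$.

\begin{lem}[Contraction lemma]\label{lem:contract}
Let $w$ be an $F$-rich path from $s$ to $t$. Then:
\begin{enumerate}
\item[(i)] every $F$-path $h$ stays in a single component $K$, and
$\wh h\in G_K$;
\item[(ii)] $[w]=[\rho_s]\;\wh w\;[\lambda_t]$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), it suffices to consider a single frequent arrow $a$, from $o$ to $o'$.
By richness, $w$ has a factor $aza$ in $F^*$, so $o$ and $o'$ are in the same
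component~$K$. Then $\lambda_oa\rho_{o'}$ is an $F$-loop at $b_K$ that begins
with $\eta_K$, so $\wh a\in e_KM_K=G_K$.

For (ii), choose one visit of each object $o$ that $w$ visits. At each of these
positions of $w$ in turn, apply Lemma~\ref{lem:insert} with $h=\theta_o$. We
obtain an expansion $w'$ of $w$ that contains a copy of $\theta_o$ for each
such~$o$. We call these copies \emph{marked}. They do not overlap, because they
were inserted at different positions of~$w$. Moreover, $w'$ visits no new
object, because every frequent arrow already occurs in~$w$.

Let $w''$ result from $w'$ by inserting, at every position, the detour
$\theta_o$ of the object $o$ at that position. We show that
\[
  [w]\;=\;[w']\;=\;[w'']\;=\;[\rho_s]\,\wh{w'}\,[\lambda_t]
  \;=\;[\rho_s]\,\wh w\,[\lambda_t].
\]
The first equality holds because $w'$ is an expansion of $w$.

For the second, use Claim~\ref{clm:slide} to move the newly inserted detours
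one at a time, taking each $\theta_o$ to the position just before the marked
copy of $\theta_o$. This turns $w''$ into the path $w'$ with each marked copy
replaced by a positive power of itself. That path has value $[w']$, since each
$[\theta_o]$ is idempotent.

The third equality is a regrouping of factors. If $w'=c_1\cdots c_m$ passes
through the objects $s=o_0,o_1,\dots,o_m=t$, then
\[
  w''=\rho_s\,(\lambda_{o_0}c_1\rho_{o_1})\cdots
  (\lambda_{o_{m-1}}c_m\rho_{o_m})\,\lambda_t .
\]
(If $m=0$, we also use $e_K[\lambda_t]=[\lambda_t]$ for the component $K$
of~$t$.)

For the last equality, consider a pumping step that inserts $\ell^\omega$ at an
object of a component~$K$. By (i) we have $\wh\ell\in G_K$, so
$\wh{\ell^\omega}=e_K$, which is also the contraction of the empty path at that
object. Pumping steps therefore preserve the contraction, and $\wh{w'}=\wh w$.
\end{proof}

\section{Concluding the Proof of Theorem~\ref{thm:main}}\label{sec:main}

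\begin{proof}[Proof of Claim~\ref{clm:hard}]
Let $S\in\LZG_p$. By Claim~\ref{clm:cong}, it suffices to show that $\sim_p$ is
compatible with $\SE$. Let $u\sim_p v$ be two paths from $s$ to $t$. Take $R$
and $F$ from Lemma~\ref{lem:gap}, and let $u|_R=v|_R=a_1\cdots a_k$. For
$w\in\{u,v\}$, write
\[
  w=w_0\,a_1\,w_1\cdots a_k\,w_k,
\]
where the $w_i$ are $F$-paths. Let $K_0$ be the component of $s$, and for
$i>0$ let $K_i$ be the component in which $a_i$ ends. By
Lemma~\ref{lem:contract}, the path $w_i$ stays in $K_i$, and
\begin{equation}\label{eq:normal}
  [w]=[\rho_s]\;\wh{w_0}\;\wh{a_1}\;\wh{w_1}\cdots\wh{a_k}\;\wh{w_k}\;
  [\lambda_t],\qquad \wh{w_i}\in G_{K_i}.
\end{equation}
Only the factors $\wh{w_i}$ depend on whether $w$ is $u$ or $v$.

Suppose that $i<j$ and $K_i=K_j=K$. Any product that begins with
$\wh{a_{i+1}}$ and ends with $\wh{a_j}$ lies in $e_KSe_K\subseteq b_KSb_K$. As
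this local monoid is in $\ZG_p$, such a product commutes with the group element
$\wh{w_j}$. So, in~\eqref{eq:normal}, we can move each $\wh{w_j}$ to the place
of the first $\wh{w_i}$ with $K_i=K_j$. These places are the same for $u$
and~$v$. Since $G_K$ is abelian, the element collected for a component $K$ is
\[
  \prod_{j\,:\,K_j=K}\wh{w_j}\;=\;\prod_{a\in F_K}\wh a^{\,|w|_a},
\]
where $F_K$ is the set of frequent arrows inside~$K$. The exponent of $G_K$
divides $p$, and $|u|_a\equiv|v|_a\pmod p$ for all $a$, so this element is the
same for $u$ and~$v$. Hence $[u]=[v]$.
\end{proof}

By Theorem~\ref{thm:delay}, we get $\LZG_p\subseteq\ZG_p*\D$.
Claim~\ref{clm:easy} gives the other inclusion, and Theorem~\ref{thm:main} is
proved.

\section{Locality of \texorpdfstring{$\ZE$}{ZE}}\label{sec:ze}

Equation~\eqref{eq:normal} was derived from Lemmas~\ref{lem:gap}
and~\ref{lem:contract} alone, so it holds for every $S\in\LZE$. In that
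generality the factors $\wh{w_i}$ cannot be moved. We let the congruence
remember each of them instead.

\begin{proof}[Proof of Theorem~\ref{thm:ze}]
Let $S\in\LZE_\HH$. By Theorem~\ref{thm:delay} and Claim~\ref{clm:easy}, we only
have to find a $\ZE_\HH$-congruence compatible with $\SE$.

Consider any $F\subseteq B$ for which an $F$-rich path exists, and fix the
choices of Section~\ref{sec:contract} for this~$F$. The group $G=\prod_KG_K$ is
in $\HH$. By Lemma~\ref{lem:contract}(i), we can define a morphism
$\gamma\colon F^*\to G$ by sending a frequent arrow $a$ inside $K$ to the tuple
that has $\wh a$ in coordinate $K$ and identities elsewhere.

Let $T_F$ be the finite monoid consisting of a zero and of all sequences
\[
  (g_0,a_1,g_1,\dots,a_k,g_k)\qquad\text{with }0\le k<n,\quad g_i\in G,\quad
  a_i\in B\setminus F .
\]
To multiply two sequences, concatenate them and multiply the two group elements
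that meet; the result is zero if it contains $n$ or more arrows. The sequences
with $k=0$ form a copy of $G$, and every other element has a power equal to
zero. So the only idempotents of $T_F$ are $1$ and $0$, its subgroups embed in
$G$, and $T_F\in\ZE_\HH$. Let $\varphi_F\colon B^*\to T_F$ be the morphism that
sends $a\in F$ to $(\gamma(a))$ and $a\notin F$ to $(1,a,1)$.

Let $\approx$ be the intersection of $\sim_1$ with the kernels of all
the~$\varphi_F$. It is a $\ZE_\HH$-congruence, by Claim~\ref{clm:cong} and the
inclusion $\ZG_1\subseteq\ZE_\HH$. Let $u\approx v$ be coterminal paths. Take
$F$ from Lemma~\ref{lem:gap}, and factor $u$ and $v$ as in
Section~\ref{sec:main}. Since $k<n$, the equality $\varphi_F(u)=\varphi_F(v)$
gives $\gamma(u_i)=\gamma(v_i)$ for all~$i$. Reading coordinate $K_i$, we get
$\wh{u_i}=\wh{v_i}$. Equation~\eqref{eq:normal} now yields $[u]=[v]$.
\end{proof}

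\section{Conclusion}\label{sec:concl}

We have derived the locality of $\ZG_p$, and that of $\ZE_\HH$, from a single
formula for the value of a path. The proof separates the two roles of
centrality. Central idempotents make the contraction possible, and central
group elements are needed only at the end, to collect the factors
of~\eqref{eq:normal}.

The contraction lemma applies to every subvariety of $\ZE$. To deduce locality,
however, the variety must also be able to record the order of the rare arrows,
which $\Com$ cannot do. It would be interesting to determine exactly which
subvarieties of $\ZE$ are local.

\begin{thebibliography}{McN74}

\bibitem[AJP21]{AJP21}
A.~Amarilli, L.~Jachiet, and C.~Paperman.
Dynamic membership for regular languages.
In \emph{Proceedings of ICALP}, 2021.

\bibitem[Alm94]{Alm94}
J.~Almeida.
\emph{Finite Semigroups and Universal Algebra}.
World Scientific, 1994.

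\bibitem[Alm96]{Alm96}
J.~Almeida.
A syntactical proof of locality of DA.
\emph{International Journal of Algebra and Computation}, 6:165--177, 1996.

\bibitem[AP23]{AP23}
A.~Amarilli and C.~Paperman.
Locality and centrality: The variety ZG.
\emph{Logical Methods in Computer Science}, 19(4):4:1--4:31, 2023.
arXiv:2102.07724.

\bibitem[Aui00]{Aui00}
K.~Auinger.
Semigroups with central idempotents.
In \emph{Algorithmic Problems in Groups and Semigroups}. Birkh\"auser, 2000.

\bibitem[BS73]{BS73}
J.~A. Brzozowski and I.~Simon.
Characterizations of locally testable events.
\emph{Discrete Mathematics}, 4:243--271, 1973.

\bibitem[CE19]{CE19}
A.~Costa and A.~Escada.
Bases for pseudovarieties closed under bideterministic product.
arXiv:1902.10804, 2019.

\bibitem[McN74]{McN74}
R.~McNaughton.
Algebraic decision procedures for local testability.
\emph{Mathematical Systems Theory}, 8:60--76, 1974.

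\bibitem[Str82]{Str82}
H.~Straubing.
The variety generated by finite nilpotent monoids.
\emph{Semigroup Forum}, 24:25--38, 1982.

\bibitem[Str85]{Str85}
H.~Straubing.
Finite semigroup varieties of the form $\V*\D$.
\emph{Journal of Pure and Applied Algebra}, 36:53--94, 1985.

\bibitem[Til87]{Til87}
B.~Tilson.
Categories as algebra: An essential ingredient in the theory of monoids.
\emph{Journal of Pure and Applied Algebra}, 48:83--198, 1987.

\bibitem[TW85]{TW85}
D.~Th\'erien and A.~Weiss.
Graph congruences and wreath products.
\emph{Journal of Pure and Applied Algebra}, 36:205--215, 1985.

\bibitem[Wei86]{Wei86}
A.~Weiss.
The local and global varieties induced by nilpotent monoids.
\emph{RAIRO Informatique th\'eorique et applications}, 20(3):339--355, 1986.

\end{thebibliography}
\end{document}
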